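# Conductivity of granular metals beyond the leading logarithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Coulomb suppression of the conductivity of a granular metal with a large tunneling conductance $g$, at temperatures where the Ambegaokar–Eckern–Schön functional applies. The known logarithmic law for this regime is a one-loop result. We show that, to all orders in $1/g$ and for an arbitrary network of grains, the renormalization group closes on one conductance per contact. We derive the flow equations in three loops and calculate the dc conductivity with the same accuracy, including the vertex correction. For a regular array the two-loop term depends only on the coordination number. The geometry first enters in three loops, through two explicit lattice sums. The logarithmic law acquires a double-logarithmic correction. The temperature at which the metallic expansion breaks down, found with its numerical prefactor, exceeds the one-loop estimate by a factor of order $g$.

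## I. Introduction

The conductivity of well conducting granular films decreases slowly on cooling [1]. This happens also in three-dimensional samples and in strong magnetic fields, so weak localization cannot be the cause.

Efetov and Tschersich [2,3] explained the effect by fluctuations of the intergrain voltages. Using the functional of Ambegaokar, Eckern and Schön (AES) [4], they obtained

$$\sigma=\sigma_0\left(1-\frac{1}{2\pi dg}\ln\frac{gE_c}{T}\right).\tag{1.1}$$

Here $\sigma_0$ is the classical conductivity, $E_c$ is the charging energy and $d$ is half the coordination number. The functional applies at $T\gg g\delta$, where $\delta$ is the level spacing in a grain.

The theory was later extended to $T<g\delta$ [5], to the density of states near the Coulomb blockade [6], and to nonzero winding numbers [7]; see the review [8]. Feigel'man, Ioselevich and Skvortsov [9] generalized the one-loop renormalization group (RG) equation to unequal conductances. More is known for a *single* contact, where the one-loop equation [10] has been carried to two loops [11,12] and an exact partition function has been proposed [13]. To our knowledge, the RG for an array has remained at one loop.

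The single-contact results cannot simply be transferred to an array, because the phase differences around a closed loop of contacts are not independent. In Refs. [2,3] it was expected that higher orders depend on the lattice and generate higher harmonics in the action. Infinitely many couplings would then be needed.

In this paper we show that no new couplings are needed in any order, and we calculate the next two orders. For a regular array, introduce

$$u(T)=2\pi dg\,\sigma(T)/\sigma_0 .$$

Equation (1.1) states that $du/d\ln T=1$. We find

$$\frac{du}{d\ln T}=1+\frac1u+\frac{B}{u^2}+O(u^{-3}),\qquad B=2-\frac{\pi^2}{12}\,(3-2\kappa_3-\kappa_4).\tag{1.2}$$

The numbers $\kappa_3,\kappa_4$, Eq. (5.6), characterize the classical resistor lattice. One has $B=2$ for the chain, $B\approx0.8$ for the square lattice and $B\approx0.4$ for the cubic lattice. The solution is

$$\ln\frac{T}{T_*}=u-\ln u+\frac{B-1}{u}+O(u^{-2}),\tag{1.3}$$

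$$T_*=4e^{1+\gamma}\,d\,g^2\bar E\,e^{-2\pi dg}\,[1+O(1/g)],\tag{1.4}$$

where $\gamma$ is Euler's constant and $\bar E\sim E_c$ is given by Eq. (5.9). For an arbitrary network the corresponding results are Eqs. (4.11) and (5.4). All these statements concern the coefficients of the expansion in the inverse conductance. We do not address its convergence.

The plan of the paper is the following. Section II defines the model. In Sec. III we establish scaling to all orders, and in Sec. IV we derive the three-loop equations. The conductivity is calculated in Sec. V, and the consequences are discussed in Sec. VI. Two appendices treat the static limit and compare with the single-contact solution.

## II. The model

We label the oriented contacts by $b,c,f$. For $b=(i,j)$ we write $\phi_b=\phi_i-\phi_j\equiv(\nabla\phi)_b$, where $\phi_i$ is the phase of grain $i$. Conductances are measured in units of $e^2/h$. The bare conductance of a regular array is then $G^0=4\pi g$.

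Let $\theta=2\pi T\tau$ and $\int_\theta=\int_0^{2\pi}d\theta/2\pi$. The AES action is $S=S_c+S_t$, with

$$S_c=\frac1{2e^2}\sum_{ij}C_{ij}\int_0^{1/T}\!d\tau\,\dot\phi_i\dot\phi_j,\qquad S_t=\sum_bG^0_b\int_\theta\int_{\theta'}w(\theta-\theta')\,[1-\cos\Delta_b(\theta,\theta')].\tag{2.1}$$

Here $\Delta_b(\theta,\theta')=\phi_b(\theta)-\phi_b(\theta')$ and $w(\theta)=1/[4\sin^2(\theta/2)]$. The network may be finite or periodic. Nonzero winding numbers do not contribute to any order in $1/g$, so we take the phases periodic.

The basic integral is $\int_\theta w\,(1-\cos n\theta)=|n|/2$. It implies that, for a trigonometric polynomial with a double zero at $\theta=0$,

$$\int_\theta w(\theta)\sum_na_ne^{in\theta}=-\frac12\sum_n|n|a_n.\tag{2.2}$$

The bare propagator is therefore

$$\langle\phi_{b,n}\phi_{c,-n}\rangle_0=\frac1{|n|}\left[\nabla\big(\nabla^TG^0\nabla+|n|\hat C\big)^{-1}\nabla^T\right]_{bc},\qquad\hat C=\frac{4\pi^2TC}{e^2}.\tag{2.3}$$

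The norm of the matrix in square brackets does not exceed $1/\min_bG_b^0$, whatever the capacitances. The loop expansion treats $\hat C$ and $G^0$ as quantities of the same order. The regime $T\ll gE_c$ corresponds to $\hat C\to0$ in each order.

For any set of conductances $G_b$ we define

$$R=\nabla(\nabla^TG\nabla)^{-1}\nabla^T,\qquad R_b=R_{bb},\qquad RGR=R.\tag{2.4}$$

The element $R_{bc}$ is the voltage on contact $b$ when a unit current is fed between the ends of contact $c$.

An electric field is introduced by the shift $\phi_b\to\phi_b+A_b$ in $S_t$. Let $|n|\mathcal G_{bc}(n)$ be the one-particle irreducible two-leg vertex, whose lowest order is $|n|G_b^0\delta_{bc}$. The exact propagator, denoted $\mathcal R_{bc}(n)/|n|$, is Eq. (2.3) with $G^0$ replaced by $\mathcal G(n)$. The Kubo response is $\mathcal G-\mathcal G\mathcal R\mathcal G$, which is the response of a classical circuit with the admittance matrix $\mathcal G$.

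By a regular array we mean a Bravais lattice with symmetry-equivalent contacts and an isotropic conductivity. A uniform current on such a lattice has no divergence, so the term $\mathcal G\mathcal R\mathcal G$ drops out. Hence

$$\frac{\sigma}{\sigma_0}=\frac1{G^0}\sum_c\mathcal G_{bc}(n)\cos\vartheta_{bc}\Big|_{n\to-i\omega/2\pi T},\tag{2.5}$$

where $\vartheta_{bc}$ is the angle between the two contacts.

## III. Scaling to all orders in $1/g$

In long-range spin models the nonlocal kernel is renormalized only through the normalization of the spin [14]. This suggests that all large logarithms are contained in the function

$$\tilde G_b(\theta)=G_b^0\langle\cos\Delta_b(\theta,0)\rangle\equiv\bar G_b\,e^{F_b(\theta)},\qquad\int_\theta F_b=0.\tag{3.1}$$

We now show that this is so. *When $F_b$ and $\mathcal G_{bc}$ are expanded in $1/\bar G$, every coefficient has a finite limit as $\hat C\to0$, independent of the form of the capacitance matrix.* The tools are the vertex renormalization of linked-cluster expansions [15] and the usual decomposition of frequency sums into sectors [16].

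### A. Resummation of the diagrams

A vertex carries a contact index, two times and an even number of legs $\Delta_b(\theta,\theta')$.

Take a diagram for $\mathcal G$ and join its external legs by an auxiliary line. We call the *core* the largest subdiagram that contains this line and cannot be separated at a single vertex. The rest of the diagram consists of pieces attached to one core vertex each. A line that starts and ends at the same vertex counts as such a piece.

The connected pieces with $2j$ legs add up to the exact cumulant of $\Delta_b^{2j}$. Summing over any number of them gives

$$\exp\sum_{j\ge1}\frac{(-1)^j}{(2j)!}\langle\!\langle\Delta_b^{2j}\rangle\!\rangle=\langle\cos\Delta_b\rangle.\tag{3.2}$$

Their only effect is thus to replace $G_b^0$ by $\tilde G_b(\theta-\theta')$. By Eq. (2.2), a dressed vertex with frequencies $n_1,\dots,n_k$ equals, up to a sign,

$$V_b=\int_\theta w\,\tilde G_b\prod_{j=1}^k(1-e^{in_j\theta})=-\frac12\sum_m\tilde G_b(m)\sum_{A\subset\{1,\dots,k\}}(-1)^{|A|}\Big|m+\sum_{j\in A}n_j\Big|.\tag{3.3}$$

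Here $\tilde G_b(m)$ are the Fourier coefficients of $\tilde G_b(\theta)$.

Diagrams with both external legs on one vertex give the diamagnetic part of $\mathcal G$. It is diagonal, and for $n>0$ it equals

$$\mathcal G^d_b(n)=\sum_{|m|\le n}\Big(1-\frac{|m|}n\Big)\tilde G_b(m).\tag{3.4}$$

Core vertices with two legs contribute $\mathcal G^d-G^0$. We sum them into the lines, which replaces $G^0$ by $\mathcal G^d(n)$ in Eq. (2.3). The bare conductances have now disappeared. In the remaining diagrams the external legs sit on two different vertices, which we call terminals.

The same reduction applies to $\ln\tilde G_b$, which is given by the exponent in Eq. (3.2). In its diagrams the $2j$ legs meet at a root. The root does not separate the diagram, because cumulants are connected. A Fourier component $F_b(m)$ with $m\neq0$ requires legs at both times $\theta$ and $0$. We regard these two groups of legs as the terminals.

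In both cases we are left with connected diagrams having the following property: after the terminals are joined by an auxiliary line, no single vertex separates the diagram.

### B. Convergence

We write $\lesssim$ for an inequality that holds up to a constant and a power of the logarithm of the largest frequency. Both may depend on the order in $1/\bar G$, but not on $\hat C$. We prove by induction on the order that

$$|F_b(m)|\lesssim1/|m|.\tag{3.5}$$

A diagram for $F$ is itself at least of first order, so its lines and vertices contain only lower orders of $F$. The bound (3.5) is preserved by convolutions, and therefore $|\tilde G_b(m)|\lesssim1/(1+|m|)$ in those orders.

The inner sum in Eq. (3.3) vanishes for $|m|\ge\sum_j|n_j|$. Pairing $A$ with $A\cup\{j\}$ shows that it is also bounded by $2^{k-1}|n_j|$ for each $j$. Consequently

$$|V_b|\lesssim\min_j|n_j|.\tag{3.6}$$

The case $k=2$ shows that each order of a dressed line is $\lesssim1/|n|$.

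The spatial sums cause no difficulty. They are finite for a finite network, and for a periodic one they are integrals of bounded functions over the Brillouin zone.

To estimate the frequency sums, assign to each line $l$ an integer $j_l\ge0$ with $2^{j_l}\le|n_l|<2^{j_l+1}$. Let $J=\max j_l$. Construct a spanning tree $\mathcal T$ by selecting lines in the order of decreasing $j_l$. The frequencies of the other lines are independent, and summation over each of them cancels its propagator. Omitting the factors at the terminals, the sector contributes at most

$$\mathrm{const}\cdot(J+1)^p\prod_{v}2^{\min_{l\ni v}j_l}\prod_{l\in\mathcal T}2^{-j_l},\tag{3.7}$$

where $v$ runs over the nonterminal vertices.

We write the exponent of 2 in Eq. (3.7) as a sum over the levels $j=1,\dots,J$. At level $j$, the lines with $j_l\ge j$ form connected clusters. A cluster $K$ with $|K|$ vertices contains $|K|-1$ lines of the tree. Let $e_K$ be the number of its vertices that are terminals or have a line with $j_l<j$. The contribution of the level is

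$$\sum_K\big[(|K|-e_K)-(|K|-1)\big]=\sum_K(1-e_K).\tag{3.8}$$

Every cluster has $e_K\ge2$. This is evident if it contains both terminals. Otherwise some vertex lies outside the cluster, and $e_K\le1$ would mean that the cluster is attached to the rest of the closed diagram through at most one vertex. Such diagrams were eliminated in Sec. III A.

Each level therefore supplies a factor of at most $1/2$, and the sector is bounded by $\mathrm{const}\cdot(J+1)^p2^{-J}$. The number of sectors with a given $J$ grows as a power of $J$. The lines must carry the external frequency $m$, so $2^J\ge\mathrm{const}\cdot|m|$. Summation over $J$ gives Eq. (3.5) and completes the induction.

For $|n|\mathcal G(n)$, each terminal adds a factor $\lesssim|n|$, and we obtain $|\mathcal G(n)|\lesssim1$.

All sums thus converge absolutely and uniformly in $\hat C$, and we may put $\hat C=0$ under the summation sign. This proves the statement made after Eq. (3.1).

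### C. Existence of the RG equations

Equation (3.6) also controls low frequencies. Every vertex, and the root as well, vanishes linearly with its smallest frequency. Suppose that the lines below some low scale connect $k$ clusters of faster lines. The tree contains $k-1$ slow lines, whereas at least $k$ vertices touch slow lines. Again a factor $1/2$ is gained per level. Each order therefore has a limit $T\to0$ at a fixed frequency $\omega=2\pi Tn$.

Take two frequencies with $T\ll\omega,\omega'\ll gE_c$. By Sec. III B, both $\mathcal G^d(\omega)$ and $\mathcal G^d(\omega')$ are series in $1/\bar G$ that contain no capacitances. The first series starts with $\bar G$ and can be inverted. This expresses $\mathcal G^d(\omega')$ through $\mathcal G^d(\omega)$.

Neither quantity depends on $T$, so the relation can involve only the ratio $\omega'/\omega$. Differentiation with respect to this ratio gives closed autonomous RG equations with one variable per contact.

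The same series relate $\bar G$ to the running conductances at the scale $T$. Hence $\mathcal G_{bc}(n)$ depends on the temperature only through these conductances. Higher harmonics and couplings of several contacts never appear as independent variables. For a regular array this is one-parameter scaling.

## IV. Renormalization group in three loops

From now on we use the notation

$$\zeta=\frac{\pi^2}{6},\qquad H_n=\sum_{k=1}^n\frac1k,\qquad H^{(2)}_n=\sum_{k=1}^n\frac1{k^2}.$$

### A. The vertex correction

Up to relative order $G^{-2}$ there is only one diagram besides $\mathcal G^d$. It consists of two quartic vertices joined by three lines, and it belongs to the paramagnetic part of the Kubo formula.

For constant $\tilde G_b=G_b$, Eq. (3.3) gives

$$V_b=G_b\Big(\sum_j|n_j|-|n_1+n_2|-|n_1+n_3|-|n_1+n_4|\Big).$$

This equals $2G_b\min_j|n_j|$ if two frequencies are positive and two are negative, and vanishes otherwise. The symmetry factor is $1/6$, and there are three choices of signs. The contribution to $n\mathcal G_{bc}(n)$ is therefore $-2G_bG_cR_{bc}^3\,s(n)$, where

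$$s(n)=\sum_{\substack{k,l,m\ge1\\k+l=m+n}}\frac{\min(k,l,m,n)^2}{klm}.\tag{4.1}$$

The sum can be done exactly with the identity

$$\sum_{k,l\le n<k+l}\frac1{kl}=H_n^{(2)}.\tag{4.2}$$

To verify it, note that the step $n-1\to n$ changes the left side by $2H_n/n-1/n^2-2H_{n-1}/n=1/n^2$. We divide the sum (4.1) into three regions.

(i) For $k,l\le n$ the minimum is $m$, and the summand is $1/k+1/l-n/(kl)$. This region gives $2n-nH_n^{(2)}$.

(ii) For $k\le n<l$ the minimum is $k$. Putting $j=n-k$ and summing over $l$, we find

$$n(\zeta-H_n^{(2)})+\sum_{j=1}^n\Big(\frac nj-1\Big)(H_n-H_{n-j})=n(\zeta-1).$$

The region $l\le n<k$ gives the same amount.

(iii) For $k,l>n$ the summand is $n[1/(lm)+1/(km)-1/(kl)]$. Restrict $m\le\Lambda$ and put $h=H_\Lambda-H_n$. The first two terms in the brackets sum to $h^2-H_\Lambda^{(2)}+H_n^{(2)}$. By Eq. (4.2), the sum of $1/(kl)$ is $h^2-\zeta+o(1)$ as $\Lambda\to\infty$. This region gives $nH_n^{(2)}$.

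Altogether $s(n)=2\zeta n$. The vertex correction thus depends on neither frequency nor temperature in this order:

$$\mathcal G_{bc}(n)=\delta_{bc}\,\mathcal G_b^d(n)-4\zeta\,G_bG_cR_{bc}^3+O(G^{-2}).\tag{4.3}$$

### B. Flow equations for an arbitrary network

At $T=0$ we define the running conductance $G_b(\xi)$ as the value of $\tilde G_b$ at the time $\tau=e^{-\xi}$. Functions of frequency are parametrized by $\xi=\ln\omega+\gamma$, and $\partial=d/d\xi$.

The cumulant of order $2j$ is $O(G^{1-2j})$. Through order $G^{-3}$, Eq. (3.2) therefore gives

$$\ln\frac{G_b}{G_b^0}=-2\int_0^\infty\frac{d\omega}\omega(1-\cos\omega\tau)\,\mathcal R_{bb}(\omega)+\frac1{24}\langle\!\langle\Delta_b^4\rangle\!\rangle.\tag{4.4}$$

The fourth cumulant is needed only in the tree approximation. Put $y_k=\tau_k/(\tau-\tau_k)$. Then $\langle\Delta_b(\tau,0)\Delta_c(\tau_1,\tau_2)\rangle_0=2R_{bc}\ln|y_1/y_2|$, and

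$$\langle\!\langle\Delta_b^4\rangle\!\rangle=16\,Q_b\iint\frac{dy_1dy_2}{(2\pi)^2}\frac{\ln^4|y_1/y_2|}{(y_1-y_2)^2},\qquad Q_b=\sum_cG_cR_{bc}^4.\tag{4.5}$$

The integral over $y=y_1/y_2$ converges:

$$\int_{-\infty}^\infty\frac{\ln^4|y|}{(1-y)^2}\,dy=96\sum_{k\ \mathrm{odd}}k^{-4}=\pi^4.$$

The remaining integral $\int dy_2/|y_2|$ equals $4\ln(gE_c\tau)+\mathrm{const}$, with equal contributions from both sides of the points $0$ and $\tau$. The last term of Eq. (4.4) thus contributes $-4\zeta Q_b$ to $\partial\ln G_b$.

In each order, $G_b$ and $\mathcal R_{bb}$ are polynomials in $\xi$. It is therefore enough to evaluate the Fourier integrals for $e^{\epsilon\xi}$ and then replace $\epsilon$ by $\partial$. The zero-temperature form of Eq. (3.4) and the derivative of Eq. (4.4) involve

$$\frac2{\pi\omega}\int_0^\infty d\tau\,\frac{1-\cos\omega\tau}{\tau^{2+\epsilon}}=\frac{(e^\gamma\omega)^\epsilon}{(1+\epsilon)\Phi(\epsilon)},\qquad\tau\int_0^\infty d\omega\,(e^\gamma\omega)^\epsilon\sin\omega\tau=\Phi(\epsilon)\,\tau^{-\epsilon}.$$

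The second integral is understood with a smooth cutoff, and

$$\Phi(\epsilon)=e^{\gamma\epsilon}\,\Gamma(1+\epsilon)\cos\frac{\pi\epsilon}2=1-\frac\zeta4\epsilon^2+\dots$$

We arrive at the pair of equations

$$\mathcal G_b^d=\Big[1-\partial+\Big(1+\frac\zeta4\Big)\partial^2\Big]G_b,\qquad\partial\ln G_b=2\Big(1-\frac\zeta4\partial^2\Big)\mathcal R_{bb}-4\zeta Q_b.\tag{4.6}$$

Each derivative adds a power of $1/G$, so Eqs. (4.3) and (4.6) can be solved by iteration. Define

$$\begin{aligned}M_b[X]&=\sum_cR_{bc}^2G_cX_c,&P_b&=\sum_cR_{bc}^2G_cR_c,\\W_b&=\sum_{c,f}R_{bc}\,G_cR_c\,R_{cf}\,G_fR_f\,R_{fb},\qquad&U_b&=\sum_{c,f}R_{bc}G_cR_{cf}^3G_fR_{fb}.\end{aligned}\tag{4.7}$$

Below, $M_b[R^2]$ means $M_b[X]$ with $X_c=R_c^2$.

The first iteration gives $\partial\ln G_b=2R_b$, which is the equation of Ref. [9], and $\mathcal G^d_b=G_b(1-2R_b)$. Since $\delta R=-R\,\delta G\,R$, the second iteration gives $\partial\ln G_b=2R_b+4P_b$. To leading order we also have

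$$\partial R_b=-2P_b,\qquad\partial^2G_b=4G_b(R_b^2-P_b),\qquad\partial^2R_b=8W_b+4M_b[P]-4M_b[R^2].\tag{4.8}$$

The first of Eqs. (4.6) now yields

$$\mathcal G_b^d=G_b\big[1-2R_b+(4+\zeta)R_b^2-(8+\zeta)P_b\big].\tag{4.9}$$

We add the vertex correction (4.3) and expand $\mathcal R$ to second order in $\mathcal G-G$:

$$\mathcal R_{bb}=R_b+2P_b+(8+\zeta)M_b[P]-(4+\zeta)M_b[R^2]+4W_b+4\zeta U_b.\tag{4.10}$$

Substitution of Eqs. (4.8) and (4.10) into Eq. (4.6) gives the three-loop equation

$$\boxed{\;\frac{d\ln G_b}{d\xi}=2R_b+4P_b+16M_b[P]-8M_b[R^2]+8W_b+\frac{2\pi^2}3\,(2U_b-W_b-Q_b)+O(G^{-4}).\;}\tag{4.11}$$

All its terms are determined by Kirchhoff's laws for the network with the conductances $G_b(\xi)$.

## V. Conductivity

### A. Finite temperature

We return to discrete frequencies and expand in $1/\bar G$. The quantities $\bar R_b$ and $\bar P_b$ are constructed from $\bar G$.

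In first order $F_b(m)=\bar R_b/|m|$, and Eq. (3.4) gives $\mathcal G_b^d(n)=\bar G_b[1+2\bar R_b(H_n-1)]$. Inserting this into the propagator, we obtain through second order

$$F_b(m)=\frac{\bar R_b-2\bar P_b(H_{|m|}-1)}{|m|}.\tag{5.1}$$

The expansion of $e^{F_b}$ also contains the square of $\sum_{m\ne0}e^{im\theta}/|m|$. Its Fourier coefficients are $2\zeta$ for $m=0$ and $4H_{|m|}/|m|-2/m^2$ otherwise.

The sums in Eq. (3.4) follow from $\sum_{m\le n}H_m/m=(H_n^2+H_n^{(2)})/2$ and $\sum_{m\le n}H_m=(n+1)H_n-n$. The result is

$$\begin{aligned}\frac{\mathcal G_b^d(n)}{\bar G_b}=1&+2\bar R_b(H_n-1)+\bar R_b^2\Big[2(H_n-1)^2+2+\zeta-\frac{2H_n}n\Big]\\&-\bar P_b\Big[2(H_n-2)^2+2H_n^{(2)}-\frac{4H_n}n\Big].\end{aligned}\tag{5.2}$$

At large $n$ we have $H_n\to\xi-\ln2\pi T$ and $H_n^{(2)}\to\zeta$, and Eq. (5.2) must coincide with Eq. (4.9). Comparing these two polynomials in $\xi$ at $\xi=\ln2\pi T$, we find

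$$\bar G_b=G_b\,(1+\zeta P_b),\qquad G_b\equiv G_b(\ln2\pi T).\tag{5.3}$$

The analytic continuation is made with $H_n=\psi(1+n)+\gamma$ and $H_n^{(2)}=\zeta-\psi'(1+n)$, where $\psi$ is the digamma function. Equations (4.3) and (5.2) then give the admittance at any ratio $\omega/T$.

In the static limit $H_n\to0$, $H_n^{(2)}\to0$ and $H_n/n\to\zeta$. Therefore

$$\boxed{\;\mathcal G_{bc}(0)=\delta_{bc}G_b\big[1-2R_b+(4-\zeta)R_b^2-(8-5\zeta)P_b\big]-4\zeta G_bG_cR_{bc}^3+O(G^{-2}).\;}\tag{5.4}$$

Appendix A shows that the same value is obtained if the static limit is taken before $\hat C\to0$.

### B. Regular arrays

For equal conductances, $Y=GR$ is a projector whose trace is one per grain. There are $d$ contacts per grain, so $R_b=1/x$ with $x=dG$. The identity $RGR=R$ then gives

$$P_b=x^{-2},\qquad M_b[P]=M_b[R^2]=W_b=x^{-3}.\tag{5.5}$$

Averaging $U_b$ over $b$ and using the same identity, we find $U_b=Q_b$. The lattice thus enters Eqs. (2.5), (4.11) and (5.4) only through the two numbers

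$$\kappa_3=d^2\sum_cY_{bc}^3\cos\vartheta_{bc},\qquad\kappa_4=d^3\sum_cY_{bc}^4.\tag{5.6}$$

These equations reduce to

$$\frac{dx}{d\ln T}=2+\frac4x+\frac{16-4\zeta(1-\kappa_4)}{x^2},\qquad2u=x-2+\frac{4\zeta(1-\kappa_3)-4}x.\tag{5.7}$$

Eliminating $x$, we obtain Eq. (1.2). Its first two terms are the same for all lattices, and they agree with the single-contact result [11,12] after the substitution $G\to dG$.

We now evaluate the lattice sums. For the chain $Y_{bc}=\delta_{bc}$, so $\kappa_3=\kappa_4=1$ and $B=2$. For other lattices we use

$$Y_{(ij)(kl)}=\tfrac12(r_{il}+r_{jk}-r_{ik}-r_{jl}),$$

where $r$ is the two-point resistance of the lattice of unit resistors [17].

On the square lattice only parallel contacts contribute to $\kappa_3$. The identity $Y_{xx}(\mathbf q)+Y_{yy}(\mathbf q)=1$ shows that $Y_{xx}(\mathbf r)$ is odd under the interchange of the coordinates for $\mathbf r\ne0$. All terms with $c\ne b$ cancel, and $\kappa_3=1/2$ exactly.

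The largest values of $|Y_{bc}|$ on this lattice are $1/2$ (once), $1/2-1/\pi$ (four times) and $2/\pi-1/2$ (four times). They contribute $0.546$ to $\kappa_4$. By the sum rule $\sum_cY_{bc}^2=1/d$, the squares of all other elements add up to $0.0433$. Each of these elements occurs at least twice by inversion symmetry, so together they add less than $0.008$ to $\kappa_4$. Hence $0.80<B<0.82$.

On the cubic lattice $r_{100}=1/3$, $r_{110}=0.39508$ and $r_{200}=0.41968$. The leading elements are:

- $1/3$ for $c=b$;
- $-0.1235$ for two collinear contacts;
- $0.0617$ for four parallel contacts;
- $\pm0.1358$ for eight perpendicular contacts.

They give $\kappa_3\approx0.308$, $\kappa_4\approx0.421$ and $B\approx0.39$. The same sum rule bounds the error of $B$ by $0.07$.

### C. The temperature scale

Integration of Eq. (1.2) gives Eq. (1.3). The constant $T_*$ is fixed by the first order of perturbation theory with the charging term retained.

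Let $\lambda_{\mathbf q}=2\sum_{\mathbf a}(1-\cos\mathbf{qa})$, where the sum runs over the $d$ contact vectors. Let $E_{\mathbf q}=e^2/2C_{\mathbf q}$ and $\omega_{\mathbf q}=4g\lambda_{\mathbf q}E_{\mathbf q}$. Equations (2.3) and (3.1) give

$$\ln\frac{\bar G}{G^0}=-\frac2{dG^0}\sum_{n\ge1}\Big\langle\frac1{n\,(1+2\pi Tn/\omega_{\mathbf q})}\Big\rangle_{\mathbf q}\simeq-\frac1{2\pi dg}\Big(\ln\frac{4g\bar E}{2\pi T}+\gamma\Big).\tag{5.8}$$

The brackets denote the average over the Brillouin zone, and

$$\ln\bar E=\langle\ln(\lambda_{\mathbf q}E_{\mathbf q})\rangle_{\mathbf q}.\tag{5.9}$$

Including the factor $1-2R_b$ of Eq. (5.4), we obtain in this order $u=u_0-\ln(T_0/T)$, where $u_0=2\pi dg$ and $T_0=2e^{1+\gamma}g\bar E/\pi$. Comparison with Eq. (1.3) gives $T_*=T_0u_0e^{-u_0}[1+O(1/g)]$, which is Eq. (1.4).

## VI. Discussion

The AES theory of a granular metal is renormalizable in every order with one conductance per contact. Equations (4.11) and (5.4) reduce its dc response, with three-loop accuracy, to problems for a classical resistor network.

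For a regular array, Eq. (1.3) can be rewritten as

$$u=u_0-\ln\frac{T_0}T-\ln\frac{u_0}u+O(1/u).\tag{6.1}$$

The first two terms are the law (1.1). The third term is a double logarithm of the temperature, and it grows to $\ln u_0$ as $u$ approaches unity. The relative error of Eq. (1.1) is therefore small only for $u\gg\ln u_0$. This is stronger than the condition $u\gg1$ given in Ref. [3], under which Eq. (1.3) should be used instead. The renormalized conductance becomes of order unity at $T\sim g^2E_ce^{-2\pi dg}$, rather than at $gE_ce^{-2\pi dg}$.

Equation (1.2) contains neither the bare conductance nor the charging energy, so it can be tested without knowing them. For a square array, $u=R_K/R_\square$, where $R_K=h/e^2$ and $R_\square$ is the sheet resistance at the given temperature. Thus

$$\frac{d\sigma}{d\ln T}=\frac{e^2}h\Big[1+\frac{R_\square}{R_K}+0.8\Big(\frac{R_\square}{R_K}\Big)^2+\dots\Big].\tag{6.2}$$

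At $R_\square=5\,\mathrm{k\Omega}$ the slope exceeds the one-loop value by about 22%. Arrays with nearly identical junctions are the most suitable systems for such a test, since a spread of the conductances grows in relative size under the RG [9]. Disordered arrays should be treated with Eq. (4.11).

The results require $T\gg g\delta$ and a negligible contribution of the winding numbers. According to Ref. [7], winding numbers become important in a chain already at $T\sim gE_ce^{-\pi g}$, far above $T_*$. In three dimensions they do so only near the breakdown of perturbation theory.

In two dimensions the two-loop term changes this comparison. Reference [7] found a charge gap of order $g^2E_ce^{-4\pi g}$ and a Berezinskii–Kosterlitz–Thouless crossover at a temperature smaller by a factor of order $g$. The gap was argued to exceed the scale of strong non-Gaussian fluctuations by a power of $g$. Equation (1.4) shows that these two scales are of the same order, and that the predicted crossover lies below $T_*$. This does not exclude the crossover, but large $g$ alone does not justify a semiclassical description of it.

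## Appendix A: The static limit

In real time the action of a contact is [4]

$$iS_t=\frac G{2\pi}\Big[-i\!\int\!dt\,\dot\phi\sin\chi-2\!\iint\!dt\,dt'\,N(t-t')\sin\frac{\chi(t)}2\sin\frac{\chi(t')}2\cos\big(\phi(t)-\phi(t')\big)\Big].$$

Here $\phi$ and $\chi$ are the classical and quantum components of the phase, and $N(\omega)=\omega\coth(\omega/2T)$.

Each relaxation mode of the network has the propagators

$$\langle\phi\chi\rangle\propto\frac{p(\omega)}{\omega},\qquad\langle\phi\phi\rangle\propto\frac{|p(\omega)|^2N(\omega)}{\omega^2},\qquad\langle\chi\chi\rangle=0.$$

The factor $p=(1-i\omega/\omega_{\mathbf q})^{-1}$ satisfies $|p|\le1$ and tends to 1 as $\hat C\to0$. At $T>0$ every vertex is a smooth function that vanishes with the frequency of each of its $\phi$ legs. These zeros cancel all poles of the propagators, so low frequencies produce no singularity in any order. We now check the two terms of Eq. (5.4) explicitly.

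*Diamagnetic term.* The usual shift of the time contour gives

$$\mathcal G_b^d(0)=\int_{-\infty}^\infty\frac{ds}{4\cosh^2(s/2)}\,\tilde G_b(\pi+is).$$

Through second order, the spectral representation of the propagator yields

$$F_b(\pi+is)=2\int_0^\infty\frac{d\nu}\nu\,\mathrm{Re}\,\mathcal R_{bb}(-i\nu)\Big[\frac{\cos\nu s}{\sinh\pi\nu}-\frac1{\pi\nu}\Big].$$

In this order $\mathcal R_{bb}$ grows at most logarithmically with $\nu$, uniformly in $\hat C$. Hence $|F_b|\le\mathrm{const}\cdot(1+|s|)$, and the limit $\hat C\to0$ may be taken under both integrals.

*Vertex correction.* There is no vertex $\chi\phi^3$, and a line has at most one $\chi$ end. Both vertices of the diagram must therefore be of the type $\chi_1\chi_2\phi_3\phi_4$, which equals

$$\frac G{2\pi}\big[N(\omega_1)+N(\omega_2)-N(\omega_1+\omega_3)-N(\omega_1+\omega_4)\big].$$

All three lines are of the type $\langle\phi\chi\rangle=2\pi Rp/\omega$, and the symmetry factor is $1/2$. Expanding to first order in the external frequency, we find that the number $4\zeta$ in Eq. (4.3) is replaced by

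$$I=\frac12\iint d\omega_1d\omega_2\,\frac{[N'(\omega_1)+N'(\omega_2)]\,[N(0)+N(\omega_3)-N(\omega_1)-N(\omega_2)]}{\omega_1\omega_2\omega_3}\prod_{k=1}^3p_k(\omega_k),$$

where now $\omega_3=\omega_1+\omega_2$.

This integral converges absolutely without the factors $p_k$. The numerator cancels the zeros of the denominator, is bounded for frequencies of equal sign, and decays exponentially with the smaller frequency for opposite signs. The limit of $I$ is therefore the same for any bounded $p_k\to1$.

Choose $p_k=e^{i\omega\eta}$ with $\eta\to+0$, so that the propagators become step functions delayed by $\eta$. Let $t_1,t_2$ be the times of the vertex at which the voltage is applied, and $t,0$ those of the other vertex. Only times of order $\eta$ contribute, and there $N(t)=-1/\pi t^2$. Measuring times in units of $\eta$, we obtain

$$I=4\int_{-1}^1dt_2\int_1^\infty\frac{dt_1}{t_1-t_2}\int_{t_1+1}^\infty\frac{dt}{t^2}=4\zeta.$$

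This agrees with the Matsubara calculation of Sec. IV A.

## Appendix B: Comparison with the solution for a single contact

For a single contact, Eq. (4.11) reads $dG/d\xi=2+4/G+16/G^2$. Consider the susceptibility $X=\int_\theta\tilde G=\mathcal G^d(1)$. Equations (5.2) and (5.3) give $X=G+2\zeta/G$, and so

$$\frac{dX}{d\ln T}=2+\frac4X+\frac{16-4\zeta}{X^2}.\tag{B1}$$

Lukyanov and Zamolodchikov [13] proposed an exact partition function for the action with the additional term $-2h\sqrt{G^0}\int_\theta\cos\phi$. Up to an $h$-independent factor, it is the Wronskian of the two solutions of

$$-\Psi''+\big[\mu^2\exp(e^v)+h^2e^v\big]\Psi=0,\qquad\mu\propto1/T,$$

that decay at $v\to\pm\infty$. We have not used this proposal above, so it provides an independent test through $X=\partial\ln Z/\partial h^2$ at $h=0$.

Following Ref. [13], put $\mu=\epsilon^{-1}e^{-1/2\epsilon}$ and $v=\epsilon z-\ln\epsilon$. The potential becomes $e^z(1+\epsilon z^2/2+\dots)$, and

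$$X=\epsilon\int dz\,e^{\epsilon z}\rho(z),$$

where $\rho$ is the diagonal Green function. In every order in $\epsilon$, it behaves as $a-z$ at large negative $z$.

In zeroth order $\rho=2I_0K_0$, where the Bessel functions have the argument $2e^{z/2}$. We use the integrals

$$\int dz\,e^{sz}\,2I_0K_0=\frac{\Gamma(s)^2\Gamma(1-2s)}{\Gamma(1-s)^2},\qquad\int dz\,e^{(1+s)z}\,4K_0^2=\frac{\Gamma(1+s)^4}{\Gamma(2+2s)}.$$

The first shows that $X=e^{\epsilon a}/\epsilon+2\zeta\epsilon+O(\epsilon^2)$, with $a=-2\gamma$ in zeroth order. The second gives the first-order shift

$$\delta a=-\frac\epsilon2\int dz\,z^2e^z\,4K_0^2=-2\epsilon\,[(1+\gamma)^2+1].$$

Therefore

$$X=\epsilon^{-1}-2\gamma+(2\zeta-4-4\gamma)\,\epsilon+O(\epsilon^2).$$

Since $d\epsilon^{-1}/d\ln T=2/(1-2\epsilon)$, this reproduces Eq. (B1), including both the rational part and the $\pi^2$ part of the three-loop coefficient.
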